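# THE EXACT MODULUS OF CONTINUITY IN THE HARDY-MORREY INEQUALITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

For $p>n\ge2$ we compute how much a function of unit Hardy difference can oscillate between two given points, up to an additive error of the size of Morrey's modulus. The open set and the singular set are arbitrary, and all constants depend only on $n,p$. The formula contains the logarithmic Hardy-Morrey inequality of Psaradakis and identifies the sets and the pairs of points for which a logarithm is needed. We also obtain two-sided estimates for the whole series expansion of Hardy's inequality.

# Contents

1. Introduction
2. Notation and preparatory lemmas
3. A Hardy-Morrey inequality without logarithmic correction
4. The one-point inequality
5. The multidimensional modulus of continuity
6. The series expansion
7. The one-dimensional modulus of continuity
8. Optimality of the error terms

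# 1 Introduction

Let $p>n\ge2$ and $H:=1-n/p$. Two classical results bound the $p$-Dirichlet integral from below. The first is Hardy's inequality with its sharp constant,

$$\int_{\mathbb R^n}|\nabla u|^pdx\ge H^p\int_{\mathbb R^n}\frac{|u|^p}{|x|^p}dx,\qquad u\in C_c^\infty(\mathbb R^n\setminus\{0\}),$$

and the second is Morrey's inequality $|u(x)-u(y)|\le C|x-y|^H\|\nabla u\|_p$.

For $p=2<n$, Sobolev remainders were added to Hardy's inequality by Brezis and Vázquez [BV] and, with the critical exponent, by Filippas and Tertikas [FT]. The counterpart for $p>n$ is due to Psaradakis ([Ps]-Theorem B). If $U$ is a bounded domain containing the origin, $X(t):=(1-\log t)^{-1}$ and $D=B(n,p)\operatorname{diam}U$, then

$$|u(x)-u(y)|\le C|x-y|^HX^{-1/p}\Big(\frac{|x-y|}D\Big)\Big[\int_U|\nabla u|^pdz-H^p\int_U\frac{|u|^p}{|z|^p}dz\Big]^{1/p}\tag{1.1}$$

for all $u\in C_c^\infty(U\setminus\{0\})$ and $x,y\in U$, and no smaller power of the logarithm will do. Gkikas and Psaradakis [GkP] extended (1.1) to the series expansion of [BFT2]. A weighted version is in [ZZ], and an anisotropic one in the recent work [dBPP]. In these results the singular set is one point, the domain is bounded, the constant is unspecified, and optimality refers to an exponent.

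Here we determine the modulus of continuity itself, with no restriction on the geometry. Let $K\subset\mathbb R^n$ be any nonempty closed set and let $\Omega$ be any nonempty open subset of $\mathbb R^n\setminus K$. Put

$$F:=\mathbb R^n\setminus\Omega,\qquad d:=\operatorname{dist}(\cdot,K),\qquad\delta:=\operatorname{dist}(\cdot,F),$$

$$I[u]:=\int_\Omega|\nabla u|^pdz-H^p\int_\Omega\frac{|u|^p}{d^p}dz,\qquad u\in C_c^\infty(\Omega).$$

A theorem of Avkhadiev [Av] states that $I[u]\ge0$. The setting of (1.1) is $K=\{0\}$, $\Omega=U\setminus\{0\}$. The choice $K=F$ gives the distance to the boundary of an arbitrary open set.

Our first result says that the logarithm disappears once $u$ is compared with a multiple of $d^H$.

**Theorem A** *There exists $C=C(n,p)$ such that for all $u\in C_c^\infty(\Omega)$, all $x\notin K$ and all $y$ with $d(y)\le d(x)$,*

$$\Big|u(y)-\Big(\frac{d(y)}{d(x)}\Big)^Hu(x)\Big|\le C|x-y|^H(I[u])^{1/p}.\tag{1.2}$$

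This holds even for $\Omega=\mathbb R^n\setminus\{0\}$, where $I[u]$ does not control $u(x)$. In the remaining statements we exclude that case and assume that $F$ has at least two points.

For $x\notin K$ choose any $a_x\in K$ with $|x-a_x|=d(x)$, and set

$$r_x:=\max\{|b-a_x|:b\in F,\ |b-a_x|\le d(x)\},\qquad R_x:=\inf\{|b-a_x|:b\in F,\ |b-a_x|\ge d(x)\}.$$

Thus $0\le r_x\le d(x)\le R_x\le\infty$, and the annulus $\{r_x<|z-a_x|<R_x\}$ lies in $\Omega$. With the usual conventions for $0$ and $\infty$, define

$$\ell_-:=\log\frac{d(x)}{r_x},\qquad\ell_+:=\log\frac{R_x}{d(x)},\qquad G(x):=\Big(\frac1{\ell_-}+\frac1{\ell_+}\Big)^{-1}\in[0,\infty),$$

and let $G:=0$ on $K$. Finally, put

$$M(x,y):=\sup\{|u(x)-u(y)|:u\in C_c^\infty(\Omega),\ I[u]\le1\},\qquad\kappa:=\frac{p}{2(p-1)\,n\omega_nH^{p-2}},$$

where $\omega_n$ is the volume of the unit ball. All constants implied by $O(\cdot)$ and $\asymp$ depend only on $n,p$. Our main result is the following.

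**Theorem B** *Let $x,y\in\mathbb R^n$ be labelled so that $d(y)\le d(x)$. Then*

$$M(x,y)=\big(\kappa G(x)\big)^{1/p}\big(d(x)^H-d(y)^H\big)+O\big(|x-y|^H\big).\tag{1.3}$$

*Moreover, if $|x-y|\le2\delta(x)+2\delta(y)$, then*

$$M(x,y)\asymp G(x)^{1/p}\big(d(x)^H-d(y)^H\big)+|x-y|^H,\tag{1.4}$$

*and for all other pairs*

$$M(x,y)\asymp\delta(x)^H(1+G(x))^{1/p}+\delta(y)^H(1+G(y))^{1/p}.\tag{1.5}$$

For example, in the setting of (1.1) with $U$ the unit ball, we get for $|y|\le|x|<1$

$$M(x,y)=\Big(\kappa\log\frac1{|x|}\Big)^{1/p}\big(|x|^H-|y|^H\big)+O\big(|x-y|^H\big).$$

So the loss in (1.1) is purely radial. It is absent when $|x|=|y|$, and more generally when $|x|-|y|\le|x|\log^{-1/n}(1/|x|)$.

The best modulus depending on $|x-y|$ alone can be read off as well. Let $\rho_\Omega:=\sup\delta$ be the inradius, and let $\Gamma(t):=\sup\{G(x):d(x)=t\}$, with $\sup\emptyset=0$.

**Corollary 1.1.** *For every $t>0$,*

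$$\sup_{|x-y|=t}M(x,y)=t^H\big[(\kappa\Gamma(t))^{1/p}+O(1)\big].\tag{1.6}$$

*In particular:*

*(i) If $\rho_\Omega<\infty$, then for all $u\in C_c^\infty(\Omega)$ and $x\neq y$,*

$$|u(x)-u(y)|\le|x-y|^H\Big[\kappa^{1/p}\log^{1/p}\Big(1+\frac{2\rho_\Omega}{|x-y|}\Big)+C(n,p)\Big](I[u])^{1/p}.$$

*(ii) $(I[u])^{1/p}$ controls the unweighted $C^{0,H}$ seminorm if and only if the annuli contained in $\Omega$ and centred on $K$ have bounded ratio of radii.*

Part (i) contains (1.1). Theorem B is obtained by coupling Theorem A with a precise one-point estimate. For $x\notin K$, let $m(x)$ be the best constant in $|u(x)|\le m(x)d(x)^H(I[u])^{1/p}$.

**Theorem C** *Let $\Theta(t):=\log(2+t)$ if $n=2$, and $\Theta(t):=(1+t)^{(n-2)/(n-1)}$ if $n\ge3$. Then for all $x\notin K$,*

$$m(x)^p=\kappa G(x)+O\big(\Theta(G(x))\big).\tag{1.7}$$

*The error is of the optimal order: there are $c,G_0>0$, depending only on $n,p$, such that*

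$$m(x)^p\ge\kappa G(x)+c\,\Theta(G(x))\tag{1.8}$$

*whenever $G(x)\ge G_0$ and either $n\ge3$ or $r_x=0$.*

We turn to the series expansion. Suppose $D_0:=\sup_\Omega d<\infty$. Let $X_1:=X$, $X_{i+1}:=X\circ X_i$ and $Y_k:=X_1\cdots X_k$. For $D\ge3D_0$ and $x\in\Omega$ set

$$I_k[u]:=I[u]-\frac{p-1}{2p}H^{p-2}\int_\Omega\frac{|u|^p}{d^p}\sum_{i=1}^kY_i^2(d/D)\,dz,$$

$$G_k(x):=\frac1{Y_k(d(x)/D)}\min\Big\{\int_{r_x}^{d(x)}Y_k(s/D)\frac{ds}s,\ \int_{d(x)}^{R_x}Y_k(s/D)\frac{ds}s\Big\}.$$

Define $M_k$ like $M$, with $I_k$ in place of $I$.

**Theorem D** *There exists $B=B(n,p)\ge3$ such that for all $D\ge BD_0$, $k\ge1$, $x\in\Omega$ and all $y$ with $d(y)\le d(x)$,*

$$M_k(x,y)+|x-y|^H\asymp G_k(x)^{1/p}\big(d(x)^H-d(y)^H\big)+|x-y|^H.$$

The upper bound contains [GkP]-Theorem B; see Remark 6.1.

The proofs start from the ground state substitution of [BV], [BFT1] and from the convexity of $|z|^2-d^2$, which is used in the appendix of [GPP] to reprove Avkhadiev's theorem. The substitution produces a nonnegative measure, which we keep. The main geometric step, Lemma 3.1, uses this measure to show that any second point of $F$ pins $u$ down at the corresponding scale. Growth can therefore take place only across long annuli, where the problem is essentially one-dimensional. There we adapt the vector field method of [BFT1], [BFT2].

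The quantity $\min\{\ell_-,\ell_+\}$ is essentially the function introduced by Beardon and Pommerenke [BP] to estimate the Poincaré metric. For $K=F$, the condition in Corollary 1.1 (ii) is the uniform perfectness known to govern Hardy's inequality at $p=n$; see [Av], [KS]. Under that condition $H^p$ need not be the best Hardy constant, and we do not treat larger constants. For Hardy-Morrey inequalities with the half-space constant see [FP], and for a different inequality of the same name see [HLL].

After the preparations of §2, we prove Theorem A in §3, formula (1.7) in §4, formula (1.3) and Corollary 1.1 in §5, and Theorem D in §6. The case $n=1$ is discussed in §7. The optimality statements (1.4), (1.5) and (1.8) are proved in §8.

# 2 Notation and preparatory lemmas

The letters $c,C$ denote positive constants depending only on $n,p$. Functions are extended by zero outside $\Omega$. By mollification we may allow $u$ to be any Lipschitz function with compact support in $\Omega$. Note that $p>2$.

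To treat $I$ and $I_k$ together, fix a $C^1$ function $h:(0,\infty)\to[H/2,H]$ and a positive solution $\phi$ of $s\phi'=h\phi$. Set

$$w(s):=s^{n-p}\phi(s)^p,\qquad W_h(s):=s^{-p}\big[pHh^{p-1}-(p-1)h^p-(p-1)h^{p-2}sh'\big],\tag{2.1}$$

$$Q_h[u]:=\int_\Omega\big(|\nabla u|^p-W_h(d)|u|^p\big)dz,\qquad v:=\frac u{\phi(d)}\quad\text{on }\mathbb R^n\setminus K.$$

Then $-(s^{n-1}\phi'^{\,p-1})'=s^{n-1}W_h\phi^{p-1}$. Also, $\phi$ is increasing, $\phi(2s)\le2\phi(s)$ and $w(2s)\asymp w(s)$. For $h\equiv H$ we take $\phi(s)=s^H$, so that $w\equiv1$ and $Q_h=I$. No constant below depends on $h$.

For vectors $\xi,\eta$ put $\Psi(\xi,\eta):=|\xi+\eta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\eta$. We recall the elementary inequality (see [BFT1]-§3)

$$\Psi(\xi,\eta)\ge c\big(|\eta|^p+|\xi|^{p-2}|\eta|^2\big).\tag{2.2}$$

The function $\frac12(|z|^2-d(z)^2)=\sup_{a\in K}(z\cdot a-\frac12|a|^2)$ is convex, so its Laplacian is a nonnegative Radon measure $\nu$. Thus, for Lipschitz $f$ with compact support,

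$$\int d\,\nabla d\cdot\nabla f\,dz=\int f\,d\nu-n\int f\,dz.\tag{2.3}$$

**Lemma 2.1.** *For Borel sets $S$ let*

$$\mathcal E(S):=\int_{S\setminus K}\frac{w(d)}{d^n}\Psi\big(h(d)v\nabla d,\,d\nabla v\big)dz+\int_{S\setminus K}\frac{w(d)}{d^n}h(d)^{p-1}|v|^pd\nu.$$

*Then $Q_h[u]=\mathcal E(\mathbb R^n)$. In particular $Q_h[u]\ge0$.*

**Proof.** Put $\gamma(s):=\phi\phi'^{\,p-1}/s=s^{-n}wh^{p-1}$. Since $|\nabla d|=1$ a.e. outside $K$,

$$|\nabla u|^p=\phi'(d)^p|v|^p+\gamma(d)\,d\,\nabla d\cdot\nabla|v|^p+w(d)d^{-n}\Psi\big(h(d)v\nabla d,d\nabla v\big).$$

By (2.3) with $f=\gamma(d)|v|^p$, the middle term has integral

$$\int\gamma(d)|v|^pd\nu-\int\big(n\gamma(d)+d\,\gamma'(d)\big)|v|^pdz.$$

The claim follows because $n\gamma+s\gamma'=s^{1-n}(\phi\,s^{n-1}\phi'^{\,p-1})'=\phi'^{\,p}-W_h\phi^p$. ∎

Let $L\ge2$ and let $S$ be a closed ball, or a closed spherical shell with ratio of radii in $[2,L]$. For Lipschitz $f$ we have

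$$\operatorname{osc}_Sf\le C(n,L)\sup_{z\in S}\int_S\frac{|\nabla f(\zeta)|}{|z-\zeta|^{n-1}}d\zeta.\tag{2.4}$$

For balls and cubes this follows from [GT]-Lemma 7.16. A shell is connected, as $n\ge2$, and is a union of boundedly many bi-Lipschitz images of cubes, so (2.4) holds for it too.

**Lemma 2.2.** *(i) If $S$ is as above, $\operatorname{diam}S\le Ls$ and $s/L\le d\le Ls$ on $S$, then*

$$\phi(s)\operatorname{osc}_Sv\le C(n,p,L)\,s^H\mathcal E(S)^{1/p}.$$

*(ii) If $x\notin K$ and $|x-y|\le d(x)/2$, then $\phi(d(x))|v(x)-v(y)|\le C|x-y|^HQ_h[u]^{1/p}$.*

**Proof.** By (2.2), $\mathcal E(S)\ge c\int_S\phi(d)^p|\nabla v|^pdz$. Now (i) follows from (2.4) and Hölder's inequality, and (ii) from Morrey's inequality in $B_{d(x)/2}(x)$. ∎

**Lemma 2.3.** *If $g\ge0$ is convex on $\mathbb R^n$ and $|z'-z|\le s/2$, then*

$$g(z')\le2^n\Big(g(z)+\frac{s^{2-n}}{n\omega_n}\Delta g\big(\overline B_s(z)\big)\Big).$$

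**Proof.** By mollification we may assume $g$ smooth. Its mean $\bar g(t)$ over $\partial B_t(z)$ is convex and nondecreasing in $t$. Hence

$$\bar g(s)\le g(z)+s\bar g'(s)=g(z)+\frac{s^{2-n}}{n\omega_n}\int_{B_s(z)}\Delta g.$$

On the other hand, $g(z')$ is at most the mean of $g$ over $B_{s/2}(z')\subset B_s(z)$, and this mean is at most $2^n\bar g(s)$. ∎

The constant $\kappa$ enters through the next lemma. We write $\kappa_0:=n\omega_n\kappa=\frac p{2(p-1)}H^{2-p}$.

**Lemma 2.4.** *There is $C_0=C_0(n,p)>0$ such that, with $q(\lambda):=\kappa_0\lambda^2+C_0|\lambda|^3$,*

$$\Psi(Hv\nabla d,d\nabla v)\ge\lambda\,d\,\nabla d\cdot\nabla|v|^p-q(\lambda)|v|^p$$

*a.e. outside $K$, for all $|\lambda|\le H^{p-1}$.*

**Proof.** We may assume $v\ne0$ at the point considered. With $t:=d\,\nabla d\cdot\nabla v/v$, the left side is at least $|v|^p\Psi(H,t)$. Let $p'=p/(p-1)$. Young's inequality gives

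$$|H+t|^p\ge p(H^{p-1}+\lambda)(H+t)-(p-1)(H^{p-1}+\lambda)^{p'},$$

that is,

$$\Psi(H,t)\ge p\lambda t-(p-1)\big[(H^{p-1}+\lambda)^{p'}-H^p-p'H\lambda\big].$$

By Taylor's formula the subtracted term equals $\kappa_0\lambda^2+O(|\lambda|^3)$. ∎

# 3 A Hardy-Morrey inequality without logarithmic correction

We first show that two points of $F$, one of them in $K$, control $u$ at the scale of their distance.

**Lemma 3.1.** *Let $a\in K$, $b\in F$ and $\rho:=|a-b|>0$. If $|x-a|\le2\rho$ and $d(x)\ge\rho/4$, then*

$$|u(x)|\le C\rho^H\mathcal E(S)^{1/p},\qquad S:=\{\rho/16\le|z-a|\le16\rho\}.$$

**Proof.** We have $|a_x-a|\le4\rho$. One of the points $a,b$, call it $b'$, therefore satisfies $\rho/2\le|b'-a_x|\le5\rho$. Join $x$ to $b'$ by a radial segment followed by a circular arc, both with respect to the centre $a_x$. This path has length at most $21\rho$ and lies in $\{\rho/4\le|z-a_x|\le5\rho\}$. Stop it at the first point where $d=\rho/8$, if there is one.

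On the resulting path choose points $z_0=x,\dots,z_N$, the last being its endpoint, with $|z_{j+1}-z_j|\le\rho/32$ and $N\le700$. The balls $B_j:=\overline B_{\rho/16}(z_j)$ satisfy $\rho/16\le d(z)\le|z-a|\le16\rho$ for $z\in B_j$. They lie in $S$, so Lemma 2.2 (i) gives

$$\phi(\rho)\operatorname{osc}_{\bigcup B_j}v\le C\rho^H\mathcal E(S)^{1/p}.$$

It suffices to find one point of $\bigcup B_j$ at which $\phi(\rho)|v|$ obeys the same bound.

If the path was not stopped, then $z_N=b'\in F\setminus K$ and $v(z_N)=0$. Otherwise consider

$$g(z):=\tfrac12\big(|z-a_x|^2-d(z)^2\big).$$

This function is convex and nonnegative, and $\Delta g=\nu$. Moreover $g(z_0)=0$ and $g(z_N)\ge\frac12(\frac1{16}-\frac1{64})\rho^2$. Applying Lemma 2.3 $N$ times, we get $\rho^2\le C\rho^{2-n}\max_j\nu(B_j)$. Hence $\nu(B_j)\ge c\rho^n$ for some $j$, and so

$$\mathcal E(S)\ge c\,w(\rho)\min_{B_j}|v|^p=c\rho^{n-p}\phi(\rho)^p\min_{B_j}|v|^p.\qquad∎$$

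For $x\notin K$ and every $z$, the definitions of $r_x$ and $R_x$ give

$$\min\{|z-a_x|-r_x,\ R_x-|z-a_x|\}\le\delta(z)\le d(z)\le|z-a_x|.\tag{3.1}$$

Call $x$ *deep* if $2r_x\le d(x)\le R_x/2$. In that case $x$ belongs to

$$A_x:=\{z\ne a_x:\ 2r_x\le|z-a_x|\le R_x/2\},$$

and (3.1) shows that

$$|z-a_x|/2\le\delta(z)\le d(z)\le|z-a_x|,\qquad z\in A_x.\tag{3.2}$$

**Lemma 3.2.** *Let $Q_h[u]\le1$ and $x\notin K$.*

*(i) If $x$ is not deep, then $|u(x)|\le Cd(x)^H$.*

*(ii) If $x$ is deep, $z\in A_x$ and $s:=|z-a_x|\in\{2r_x,R_x/2\}$, then $\phi(s)|v(z)|\le Cs^H$.*

*(iii) If $x$ is deep, $z,z'\in A_x$ and $s:=|z-a_x|\le s':=|z'-a_x|$, then $\phi(s)|v(z)-v(z')|\le C(s')^H$.*

**Proof.** In (i) there is $b\in F$ with $d(x)/2\le|b-a_x|\le2d(x)$, and Lemma 3.1 applies. In (ii) apply Lemma 3.1 at $z$ with $\rho=r_x$ or $\rho=R_x$, using (3.2).

For (iii), put $s_j:=(3/2)^js$ and choose $J$ with $s_J\le s'<s_{J+1}$. The shells $S_j:=\{3s_j/4\le|\zeta-a_x|\le3s_j/2\}$, $0\le j\le J$, form a chain from $z$ to $z'$. By (3.1), $s_j/4\le d\le3s_j/2$ on $S_j$. Lemma 2.2 (i) and the monotonicity of $\phi$ give

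$$\phi(s)|v(z)-v(z')|\le\sum_{j\le J}\phi(s_j)\operatorname{osc}_{S_j}v\le C\sum_{j\le J}s_j^H\le C(s')^H.\qquad∎$$

**Lemma 3.3.** *Let $Q_h[u]\le1$, $a\in K$, $b\in F$ and $\rho:=|a-b|>0$. For every $z\notin K$,*

$$\phi\big(\min\{\rho,d(z)\}\big)|v(z)|\le C(\rho+|z-a|)^H.$$

**Proof.** Put $T:=\rho+|z-a|\ge d(z)$. By Lemma 3.2 (i) we may assume that $z$ is deep. One of $a,b$ lies at a distance $\rho'\in[\rho/2,2T]$ from $a_z$.

If $\rho'\ge d(z)$, then $R_z\le2T$. Comparing $z$ with a point of the outer sphere of $A_z$, we get $\phi(d(z))|v(z)|\le CR_z^H$ from Lemma 3.2 (ii), (iii).

If $\rho'<d(z)$, then $2r_z\ge\rho$. Comparing $z$ with a point of the inner sphere, we get $\phi(2r_z)|v(z)|\le Cd(z)^H$ in the same way. ∎

Theorem A is the case $h\equiv H$ of the next proposition.

**Proposition 3.4.** *If $x\notin K$ and $d(y)\le d(x)$, then*

$$\Big|u(y)-\frac{\phi(d(y))}{\phi(d(x))}u(x)\Big|\le C|x-y|^HQ_h[u]^{1/p},$$

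*where $\phi(0):=0$.*

**Proof.** We may assume $y\notin K$ and, by homogeneity, $Q_h[u]\le1$. With $t:=|x-y|$ we must show that $\phi(d(y))|v(x)-v(y)|\le Ct^H$. By Lemma 2.2 (ii) we may also assume $d(x)<2t$. Then

$$d(y)\le d(x)\le|x-a_y|\le3t.$$

If $2r_y\le d(y)$ and $R_y\ge6t$, then $y$ is deep and $x\in A_y$, so Lemma 3.2 (iii) gives the claim.

Otherwise there is $b\in F$ with $d(y)/2\le|b-a_y|\le6t$. Lemma 3.3 with $a=a_y$ then gives $\phi(d(y)/2)|v(z)|\le Ct^H$ for both $z=x$ and $z=y$. ∎

# 4 The one-point inequality

We begin with bounds of the right order for general $h$. Set

$$G^h(x):=w(d(x))\min\Big\{\int_{r_x}^{d(x)}\frac{ds}{sw(s)},\ \int_{d(x)}^{R_x}\frac{ds}{sw(s)}\Big\}.$$

For $h\equiv H$ this is $\min\{\ell_-,\ell_+\}$, which lies between $G(x)$ and $2G(x)$. The passage to $|v|^{p/2}$ in the next proof follows [Ps]-Proposition 6.2.

**Proposition 4.1.** *For $x\notin K$ we have $|u(x)|^p\le Cd(x)^{p-n}(1+G^h(x))Q_h[u]$.*

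**Proof.** Let $Q_h[u]\le1$. By Lemma 3.2 (i) we may assume that $x$ is deep. Put

$$V(s):=\Big(\int_{\partial B_1(0)}|v(a_x+s\theta)|^pdS_\theta\Big)^{1/2}.$$

Then $V'^2\le\frac{p^2}4\int_{\partial B_1(0)}|v|^{p-2}|\nabla v|^2dS_\theta$ a.e., so (2.2) and (3.2) yield

$$\int_{2r_x}^{R_x/2}V'(s)^2\,s\,w(s)\,ds\le C.$$

If $r_x>0$, Lemma 3.2 (ii) gives $V(2r_x)^2\le C/w(r_x)\le C\int_{r_x}^{2r_x}ds/(sw)$. If $r_x=0$, then $V$ vanishes near $0$. In both cases the Cauchy-Schwarz inequality gives

$$V(d(x))^2\le C\int_{r_x}^{d(x)}\frac{ds}{sw(s)}.$$

The same argument from the outer end gives the bound with $\int_{d(x)}^{R_x}$. Finally, Lemma 3.2 (iii) with $s=s'=d(x)$ gives $|v(x)|^p\le CV(d(x))^2+C/w(d(x))$. ∎

Denote by $Q_h^0$ and $I^0$ the functionals that correspond to $K=\{0\}$. In that case $\nu=0$.

**Lemma 4.2.** *Let $0<8r\le s_0\le R/8<\infty$ and*

$$\tau_-(s):=\int_r^s\frac{dt}{tw(t)},\qquad\tau_+(s):=\int_s^R\frac{dt}{tw(t)},\qquad L_\pm:=\tau_\pm(s_0).$$

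*There is a Lipschitz function $v:(0,\infty)\to[0,1]$, supported in $[2r,R/2]$ and with $v(s_0)=1$, such that $u(z):=\phi(|z|)v(|z|)$ satisfies*

$$Q_h^0[u]\le C\big(L_-^{-1}+L_+^{-1}\big).\tag{4.1}$$

*If $h\equiv H$, then for some $c_1=c_1(n,p)>0$,*

$$I^0[u]\le\frac1\kappa\Big(\frac1{L_-}+\frac1{L_+}\Big)+c_1\Big(\frac{\log L_-}{L_-^2}-\frac{\log L_+}{L_+^2}\Big)+C\Big(\frac1{L_-^2}+\frac1{L_+^2}\Big).\tag{4.2}$$

**Proof.** Write $(\tau,L)$ for $(\tau_-,L_-)$ on $[r,s_0]$ and for $(\tau_+,L_+)$ on $[s_0,R]$. Let $0\le\eta\le1$ be supported in $[2r,R/2]$, equal to $1$ on $[4r,R/4]$, and such that $|s\eta'|\le C$. Put $v:=\eta\,(\tau/L)^{2/p}$. By Lemma 2.1,

$$Q_h^0[u]=n\omega_n\int w\,\Psi(hv,sv')\frac{ds}s.$$

On $[2r,R/2]$ we have $w\tau\ge c$.

On $[4r,R/4]$ it follows that $|sv'/v|=2/(pw\tau)\le C$. Therefore $w\Psi(hv,sv')\le Cwv^p(w\tau)^{-2}=C/(wL^2)$ there.

On the two remaining intervals $w\tau\asymp1$ and $v+|sv'|\le C(\tau/L)^{2/p}$. Therefore $w\Psi(hv,sv')\le Cw\tau^2/L^2\le C/(wL^2)$ there as well. Integration gives (4.1).

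Now let $h\equiv H$. The two remaining intervals contribute $O(L_\pm^{-2})$. For bounded $t$,

$$\Psi(H,t)=\frac{p^2}{4\kappa_0}t^2+\binom p3H^{p-3}t^3+O(t^4),$$

and the cubic coefficient is positive. Hence the intervals $[4r,s_0]$ and $[s_0,R/4]$ contribute, respectively,

$$\frac{n\omega_n}{L_\mp^2}\int_{\log4}^{L_\mp}\tau^2\,\Psi\Big(H,\pm\frac2{p\tau}\Big)d\tau=\frac1{\kappa L_\mp}\pm c_1\frac{\log L_\mp}{L_\mp^2}+O(L_\mp^{-2}).\qquad∎$$

**Remark 4.3.** Suppose $8r_x\le d(x)\le R_x/8$. We use Lemma 4.2 with $s_0=d(x)$, $r=r_x$, $R=R_x$, and translate $u$ so that it is centred at $a_x$. If $r_x=0$ or $R_x=\infty$, we let $r\to0$ or $R\to\infty$ in the resulting estimates. These *test functions at $x$* are compactly supported in $A_x\subset\Omega$. Since $d(z)\le|z-a_x|$, they satisfy $I[u]\le I^0[u]$, where $I^0$ is now centred at $a_x$.

**Proof of (1.7).** We take $h\equiv H$ and write $G=G(x)$. By Proposition 4.1 we may assume that $G$ exceeds a large constant depending on $n,p$. Note that $\ell_\pm\ge G$. The test functions at $x$ and (4.2) give

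$$m(x)^{-p}\le\frac1{\kappa G}+C\frac{\log G}{G^2},$$

so that $m(x)^p\ge\kappa G-C\log G$.

For the upper bound, translate and rescale so that $a_x=0$ and $d(x)=1$. Write $r=r_x=e^{-\ell_-}$ and $R=R_x=e^{\ell_+}$, and let $I[u]\le1$. By (3.1), $|z|-r\le d(z)\le|z|$ in $B:=B_{R/2}(0)$. Consider the disjoint sets

$$Z_-:=\{0<|z|\le32r\},\qquad Z_0:=\{1/4\le|z|\le4\},\qquad Z_+:=\{|z|\ge R/32\},$$

and call their union $Z$. Consider also the shells $S_-:=Z_-\cap\{|z|\ge2r\}$ and $S_+:=Z_+\cap\{|z|\le R/2\}$. If $\ell_\pm=\infty$, then $Z_\pm$ and $S_\pm$ are empty. Lemmas 3.1 and 2.2 (i), together with Proposition 4.1, give

$$|v|^p\le C\mathcal E(Z_\pm)\ \text{ on }S_\pm,\qquad\operatorname{osc}_{Z_0}v\le C,\qquad|v|^p\le CG\ \text{ on }Z_0.\tag{4.3}$$

*Step 1: a vector field.* Let $0<\varepsilon\le\min\{1/\kappa_0,H^{p-1}/2\}$, to be fixed below. Define

$$\psi(\tau):=\Big(\frac1\varepsilon+\kappa_0\tau+\frac{C_0}{\kappa_0}\log(1+\tau)\Big)^{-1}\ \ (\tau\ge0),\qquad\psi(\tau):=\varepsilon(1+\tau)_+\ \ (\tau\le0),$$

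and $\psi(\infty):=0$. For $\tau>0$ we have $\psi\le1/(\kappa_0(1+\tau))$, and therefore

$$-\psi'=\psi^2\Big(\kappa_0+\frac{C_0}{\kappa_0(1+\tau)}\Big)\ge q(\psi).\tag{4.4}$$

Also $\psi+|\psi'|\le C\varepsilon$ a.e., with $C$ independent of $\varepsilon$. Let $\lambda$ be the continuous function that is affine on $[-1,1]$ and satisfies

$$\lambda(t)=\psi(t+\ell_--3)\ \ (t\le-1),\qquad\lambda(t)=-\psi(\ell_+-t-3)\ \ (t\ge1).$$

From now on $\lambda$ and $\lambda'$ are evaluated at $t=\log d(z)$. They vanish unless $e^2r\le d\le e^{-2}R$. Thus $f:=\lambda d^{-n}|v|^p\chi_B$ is Lipschitz with compact support, and (2.3) gives

$$\int_B\lambda\,d^{1-n}\nabla d\cdot\nabla|v|^pdz=\int_B\lambda\frac{|v|^p}{d^n}d\nu-\int_B\lambda'\frac{|v|^p}{d^n}dz.$$

Let $\theta:=1/2$ on $Z$ and $\theta:=1$ elsewhere. Apply Lemma 2.4 with $\lambda/\theta$, multiply by $\theta d^{-n}$ and integrate over $B$. Since $\theta H^{p-1}+\lambda\ge0$, the terms containing $\nu$ may be dropped, and we obtain

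$$1-\tfrac12\mathcal E(Z)\ge\int\theta\,d\mathcal E\ge\int_BP\,\frac{|v|^p}{d^n}dz,\qquad P:=-\lambda'-\theta q(\lambda/\theta).\tag{4.5}$$

*Step 2: estimate of the last integral.* On $B\setminus Z$ we have $e^3r<d<e^{-1}$ or $e<d<e^{-3}R$. So $P\ge0$ there, by (4.4).

On $B\cap Z_\pm$ we have $P\ge-C\varepsilon$, and $P=0$ outside $S_\pm$. By (4.3), these sets contribute at least $-C\varepsilon\mathcal E(Z_\pm)$. We fix $\varepsilon=\varepsilon(n,p)$ so that this is at least $-\frac12\mathcal E(Z_\pm)$.

On $Z_0$ we have $|\lambda|\le C/G$ and $-\lambda'\ge0$. On the shell $\{e^{-1}+r<|z|<e\}\subset Z_0$ we have $|\log d|<1$, and hence

$$-\lambda'=\frac{\psi(\ell_--4)+\psi(\ell_+-4)}2\ge\frac1{2\kappa_0G}\Big(1-C\frac{\log G}G\Big).$$

As $d\le|z|$, the integral of $d^{-n}$ over this shell is at least $2n\omega_n(1-Ce^{-G})$. Inserting these estimates in (4.5) and using the last bound in (4.3), we find

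$$\frac{\min_{Z_0}|v|^p}{\kappa G}\le1-\frac{E_0}2+C\frac{\log G}G,\qquad E_0:=\mathcal E(Z_0).\tag{4.6}$$

*Step 3: from the minimum to the value at $x$.* We may assume $|v(x)|^p\ge\kappa G$. Then $|v|\ge|v(x)|/2$ on $Z_0$, by (4.3). By (2.2), the function $\tilde v:=v/|v(x)|$ satisfies

$$\int_{Z_0}\big(|\nabla\tilde v|^p+|\nabla\tilde v|^2\big)dz\le CE_0/G.$$

Split the integral in (2.4) at $|z-\zeta|=s:=G^{-1/(n-1)}$. Use the $L^p$ bound on the inner part and the $L^2$ bound on the outer part. This gives

$$\operatorname{osc}_{Z_0}\tilde v\le Cs^H\Big(\frac{E_0}G\Big)^{1/p}+C\Big(\frac{E_0}G\int_s^8t^{1-n}dt\Big)^{1/2}\le Cs^{1-1/p}E_0^{1/p}+C\Big(\frac{\Theta(G)}G\Big)^{1/2}E_0^{1/2}.$$

Now $|v(x)|^p\le\min_{Z_0}|v|^p+CG\operatorname{osc}_{Z_0}\tilde v$. By Young's inequality, the powers of $E_0$ are absorbed by the term $-E_0/2$ in (4.6). We conclude that

$$\frac{|v(x)|^p}{\kappa G}\le1+C\Big(s+\frac{\Theta(G)}G+\frac{\log G}G\Big)\le1+C\frac{\Theta(G)}G.\qquad∎$$

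# 5 The multidimensional modulus of continuity

In this section $h\equiv H$.

**Proof of (1.3).** If $x\in K$, then $y\in K$ and there is nothing to prove. Let $x\notin K$. Since $p>n-1$, we have $\Theta(t)\le Ct^{1-1/p}$ for $t\ge1$. We use the inequality $|\alpha-\beta|\le|\alpha^p-\beta^p|/\beta^{p-1}$ when $G(x)\ge1$, and the boundedness of $m(x)$ when $G(x)\le1$. Then (1.7) implies

$$m(x)=(\kappa G(x))^{1/p}+O(1).\tag{5.1}$$

By Theorem A, for $I[u]\le1$,

$$u(x)-u(y)=v(x)\big(d(x)^H-d(y)^H\big)+O(|x-y|^H).\tag{5.2}$$

Taking the supremum over $u$ gives $M(x,y)=m(x)(d(x)^H-d(y)^H)+O(|x-y|^H)$. It remains to insert (5.1) and to note that $0\le d(x)^H-d(y)^H\le|x-y|^H$. ∎

**Proof of Corollary 1.1.** The lower bound in (1.6) follows from (1.3) for the pairs $(x,a_x)$ with $d(x)=t$.

For the upper bound, let $I[u]\le1$, $|x-y|=t$, $x\notin K$ and $d(y)\le d(x)$. By (5.1), $|v|\le\Lambda:=(\kappa\Gamma(t))^{1/p}+C$ on $\{d=t\}$. By (5.2) it suffices to show that

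$$|v(x)|\big(d(x)^H-d(y)^H\big)\le(\Lambda+C)t^H.\tag{5.3}$$

Suppose $d(x)\ge t$. On the segment $[a_x,x]$ we have $d(z)=|z-a_x|$. Repeated use of Lemma 2.2 (ii) along it gives $|v(x)|\le\Lambda+C+C\log(d(x)/t)$. Since $d(x)^H-d(y)^H\le t^H(t/d(x))^{1-H}$, (5.3) follows.

Suppose $d(x)<t$. The left side of (5.3) is at most $|u(x)|$. If $R_x\le4t$, then $G(x)\le\log(4t/d(x))$, and (5.1) gives $|u(x)|\le Ct^H$. If $R_x>4t$, then $d>t$ on $\partial B_{2t}(a_x)$ by (3.1). So there is $z$ with $d(z)=t$ and $|z-x|\le2t$, and Theorem A gives $|u(x)|\le\Lambda t^H+Ct^H$. This proves (1.6).

The annulus $\{d(x)<|z-a_x|<R_x\}$ lies in $\Omega$, so

$$R_x\le d(x)+2\rho_\Omega.\tag{5.4}$$

Hence $\Gamma(t)\le\log(1+2\rho_\Omega/t)$, which gives (i).

By (1.6), the unweighted inequality holds exactly when $G$ is bounded. Since $G(x)\le\frac14\log(R_x/r_x)$, the condition in (ii) is sufficient. Conversely, let $\{r<|z-a|<R\}\subset\Omega$ with $a\in K$ and $R/r$ large, and take $x$ with $|x-a|=\sqrt{rR}$. Then $|a_x-a|\le r$, $r_x\le2r$ and $R_x\ge R-r$. Therefore $G(x)\ge\frac14\log(R/r)-C$. ∎

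# 6 The series expansion

**Proof of Theorem D.** We show that $I_k$ is comparable to $Q_h$ for a suitable $h$. Write $I_k[u]=\int(|\nabla u|^p-W^{(k)}(d)|u|^p)dz$, and set

$$T_k:=\sum_{i\le k}Y_i,\qquad\Sigma_k:=\sum_{i\le k}Y_i^2\le T_k^2.$$

We use the following facts from [GkP]-§2.1:

$$tX_k'=X_kY_k,\qquad tY_k'=Y_kT_k,\qquad tT_k'=\tfrac12(T_k^2+\Sigma_k),\qquad\sum_{i\ge1}Y_i(t)<\infty\ \ (0<t<1).$$

By dominated convergence, $T_k(t)\to0$ as $t\to0$, uniformly in $k$. Since $T_k=X\,(1+T_{k-1}\circ X)$, also $T_k/X\to1$ uniformly in $k$.

Let $\alpha\ge1$. Below, $0<s\le3D_0$, and $X,Y_k,T_k,\Sigma_k$ are evaluated at $s/D$. If $B$ is large in terms of $n,p,\alpha$, then

$$X\le H/2,\qquad X\le T_k\le5X/4,\qquad p\alpha X\le1/2.\tag{6.1}$$

Following [BFT2], we include a quadratic correction and put

$$\varepsilon:=T_k/p+\alpha X^2,\qquad h_\alpha:=H-\varepsilon.$$

Then $0<\varepsilon<X$, so $h_\alpha$ extends to a $C^1$ function from $(0,\infty)$ to $[H/2,H]$. On $(0,3D_0]$ we may take $\phi=s^HY_k^{-1/p}e^{-\alpha X}$, so that $w\asymp1/Y_k$ there.

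We have $s\varepsilon'=(T_k^2+\Sigma_k)/(2p)+2\alpha X^3\le CX^2$. Expanding (2.1), we get

$$s^pW_{h_\alpha}=H^p+(p-1)H^{p-2}\Big(s\varepsilon'-\frac p2\varepsilon^2\Big)+O(X^3),$$

with an error independent of $\alpha$ and $k$. Here

$$s\varepsilon'-\frac p2\varepsilon^2=\frac{\Sigma_k}{2p}+\alpha X^2\Big(2X-T_k-\frac p2\alpha X^2\Big),$$

and the last parenthesis lies in $[X/2,X]$ by (6.1). So there are $c_2,C_2>0$, depending only on $n,p$, with

$$(c_2\alpha-C_2)X^3\le s^p\big(W_{h_\alpha}-W^{(k)}\big)\le(2c_2\alpha+C_2)X^3.$$

Choose $\alpha_1,\alpha_2\ge1$ with $c_2\alpha_1\ge C_2$ and $c_2\alpha_2-C_2\ge2(2c_2\alpha_1+C_2)$. Then choose $B=B(n,p)$ so that (6.1) holds for both. With $h:=h_{\alpha_1}$ we obtain

$$0\le I_k[u]-Q_h[u]\le\tfrac12\big(I_k[u]-Q_{h_{\alpha_2}}[u]\big).$$

Since $Q_{h_{\alpha_2}}[u]\ge0$, this gives

$$Q_h[u]\le I_k[u]\le2Q_h[u].\tag{6.2}$$

The argument applies to every singular set and every $u$ such that $d\le3D_0$ on the support of $u$.

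Let $x\in\Omega$. By (5.4) and $\rho_\Omega\le D_0$ we have $R_x\le3D_0$, and so $G^h(x)\asymp G_k(x)$. We claim that

$$M_k(x,a_x)+d(x)^H\asymp d(x)^H\big(1+G_k(x)^{1/p}\big).\tag{6.3}$$

The upper bound follows from Proposition 4.1 and (6.2). For the lower bound we may assume $8r_x\le d(x)\le R_x/8$, since otherwise $G^h(x)\le C$. As $T_k\le1$, the function $W^{(k)}$ is decreasing on $(0,3D_0]$. Hence, for the test functions at $x$, $I_k[u]$ can only increase when $K$ is replaced by $\{a_x\}$. Now (6.2) for $\{a_x\}$ and (4.1) give (6.3).

Finally, let $\vartheta:=d(y)/d(x)$. From $H/2\le h\le H$ we get $\vartheta^H\le\phi(d(y))/\phi(d(x))\le\vartheta^{H/2}$, so $1-\phi(d(y))/\phi(d(x))\asymp1-\vartheta^H$. Proposition 3.4 and (6.2) therefore give

$$M_k(x,y)+|x-y|^H\asymp(1-\vartheta^H)M_k(x,a_x)+|x-y|^H.$$

The theorem follows from (6.3), because $(1-\vartheta^H)d(x)^H=d(x)^H-d(y)^H\le|x-y|^H$. ∎

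**Remark 6.1.** Since $\int_s^DY_k(t/D)\,dt/t=1/X_{k+1}(s/D)-1$, we have $G_k(x)\le1/Y_{k+1}(d(x)/D)$. On $(0,3D_0]$ the function $Y_{k+1}^{-1/p}(s/D)$ decreases, while $s^HY_{k+1}^{-1/p}(s/D)$ increases. Also $d(x)^H-d(y)^H\le\min\{d(x),|x-y|\}^H$. So Theorem D yields

$$|u(x)-u(y)|\le C|x-y|^HY_{k+1}^{-1/p}(|x-y|/D)\,(I_k[u])^{1/p}$$

for $x,y\in\Omega$ with $0<|x-y|\le3D_0$. For $K=\{0\}$ this covers all pairs, and it is the inequality of [GkP]-Theorem B.

# 7 The one-dimensional modulus of continuity

For $n=1$ spheres are disconnected. Theorem A then fails for $K=\{0\}$ and $y=-x$, since the two half-lines are independent. On a single interval, which is the case treated in [Ps]-§6, the estimate (1.4) survives for all $p>1$.

**Proposition 7.1.** *Let $n=1$, $p>1$, $K=\{0\}$ and $\Omega=(0,R)$. For $0\le y<x\le R/2$,*

$$M(x,y)\asymp\log^{1/p}(R/x)\,(x^H-y^H)+(x-y)^H.$$

**Proof.** Put $L:=\log(R/x)$ and let $I[u]\le1$. By [Ps]-Proposition 6.2,

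$$|u(t)|^p\le Ct^{p-1}\big(1+\log(R/t)\big),\qquad0<t<R.$$

This gives the upper bound if $y\le x/2$.

Let $y>x/2$. The identity of Lemma 2.1 reads $I[u]=\int_0^R\Psi(Hu/t,\,u'-Hu/t)\,dt$, and the integrand is nonnegative for all $p>1$. By Young's inequality, $|\xi+\eta|^p\le2\Psi(\xi,\eta)+C|\xi|^p$. Hence

$$|u(x)-u(y)|^p\le(x-y)^{p-1}\int_y^x|u'|^pdt\le C(x-y)^{p-1}\Big(1+\frac{x-y}xL\Big).$$

This is the upper bound, since $(x-y)^p/x\asymp(x^H-y^H)^p$.

A tent function of radius $(x-y)/2$ centred at $x$ shows that $M(x,y)\ge c(x-y)^H$. This suffices if $x>R/8$. If $x\le R/8$, take $v$ from Lemma 4.2 with $s_0=x$ and $r=x^2/R$, and put $u=t^Hv$. The proof of (4.1) is valid for every $p>1$ and gives $I[u]\le C/L$. Since $u(x)-u(y)\ge x^H-y^H$, the lower bound follows. ∎

# 8 Optimality of the error terms

We return to $n\ge2$ and $h\equiv H$.

**Completion of proof of Theorem B.** Let $x\neq y$. The function $u(z)=(t-|z-x|)_+$ with $t=\frac12\min\{|x-y|,\delta(x)\}$ satisfies $I[u]\le\omega_nt^n$ and $u(x)-u(y)=t$. The same construction at $y$ shows that

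$$M(x,y)\ge c\min\{|x-y|,\ \delta(x)+\delta(y)\}^H.\tag{8.1}$$

Together with (1.3), this proves (1.4).

Next, every $u$ with $I[u]\le1$ satisfies

$$|u(z)|\le C\delta(z)^H(1+G(z))^{1/p},\qquad z\in\Omega.$$

If $\delta(z)\le d(z)/2$, this follows from Lemma 2.2 (ii), applied to $z$ and a nearest point of $F$. Otherwise it follows from (5.1). We thus have the upper bound in (1.5).

For the lower bound, let $|x-y|>2\delta(x)+2\delta(y)$. If $G(x)\ge\log8$, then $x$ is deep and (3.2) shows that $y\notin A_x$. So the test functions at $x$ vanish at $y$, and (4.1) gives

$$M(x,y)\ge c\,d(x)^HG(x)^{1/p}\ge c\,\delta(x)^HG(x)^{1/p}.$$

The same holds with $x$ and $y$ interchanged. With (8.1), this proves (1.5). ∎

**Completion of proof of Theorem C.** Let $G=G(x)$ be large. If $r_x=0$, then $G=\ell_+$. Letting $L_-\to\infty$ in (4.2), we get

$$m(x)^{-p}\le\frac1{\kappa G}-c_1\frac{\log G}{G^2}+\frac C{G^2}.$$

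Hence $m(x)^p\ge\kappa G+c\log G$, which is (1.8) for $n=2$.

Let $n\ge3$, and normalize $a_x=0$, $d(x)=1$. We add a small spike to the test functions at $x$:

$$u_\sigma(z):=|z|^H\big(v(|z|)+(\sigma-|z-x|)_+\big),\qquad0<\sigma\le1/2.$$

In $B_\sigma(x)$ the function $u_\sigma/|z|^H$ and its gradient are bounded by $C$. So Lemma 2.1 gives $I[u_\sigma]\le I^0[u_\sigma]\le I^0[u]+C\sigma^n$. Since $u_\sigma(x)=1+\sigma$, (4.2) yields

$$m(x)^p\ge\frac{\kappa G\,(1+\sigma)^p}{1+C_3G^{-1}\log G+C_3G\sigma^n},\qquad C_3=C_3(n,p).$$

Choose $\sigma=(2C_3G)^{-1/(n-1)}$, so that $C_3G\sigma^n=\sigma/2$. As $n\ge3$, we also have $C_3G^{-1}\log G\le\sigma/2$ for large $G$. Therefore

$$m(x)^p\ge\kappa G(1+\sigma)^{p-1}\ge\kappa G+c\,G^{(n-2)/(n-1)}.\qquad∎$$
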